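\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Stable standing waves for SP equations by averaging]{Stable standing waves for nonlinear Schr\"odinger-Poisson equations: a short proof by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bellazzini and Siciliano on orbitally stable standing waves of given $L^2$-norm for
\[
i\psi_t+\Delta\psi-(|x|^{-1}*|\psi|^2)\psi+|\psi|^{p-2}\psi=0\quad\text{in }\R^3 .
\]
A single argument covers small norms for $2<p<3$, in particular for $p=\frac83$, and large norms for $3<p<\frac{10}{3}$. The arithmetic-geometric mean inequality bounds from below the energy of functions with too little mass. Averaging this bound over the translates of one cut-off function shows that minimizing sequences are tight. Neither the vanishing lemma of Lions nor a Brezis-Lieb splitting is needed. The last section recovers the optimal range of norms for $3<p<\frac{10}{3}$.
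\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the Schr\"odinger-Poisson equation
\begin{equation}\label{SP}
i\psi_t+\Delta\psi-(|x|^{-1}*|\psi|^2)\psi+|\psi|^{p-2}\psi=0\quad\text{in }\R^3 ,
\end{equation}
for a complex-valued unknown $\psi(x,t)$ and an exponent $2<p<10/3$. A standing wave $\psi=e^{-i\omega t}u(x)$, $\omega\in\R$, satisfies \eqref{SP} exactly when
\begin{equation}\label{eq}
-\Delta u+\phi_uu-|u|^{p-2}u=\omega u\quad\text{in }\R^3,\qquad
\phi_u:=|x|^{-1}*|u|^2 .
\end{equation}

One may fix the frequency $\omega$ in \eqref{eq}, as in \cite{R}, or fix the $L^2$-norm of $u$ and obtain $\omega$ as a Lagrange multiplier. We take the second point of view. The energy is
\[
I(u)=A(u)+N(u)-P(u),
\]
where
\[
A(u)=\frac12\int_{\R^3}|\nabla u|^2dx,\quad
N(u)=\frac14\int_{\R^3}\phi_u|u|^2dx,\quad
P(u)=\frac1p\int_{\R^3}|u|^pdx .
\]
It is a $C^1$ functional on $H^1(\R^3;\C)$ (see e.g. \cite{R}), and the problem to be solved is
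\begin{equation}\label{minim}
I_\rho=\inf_{B_\rho}I,\qquad B_\rho=\{u\in H^1(\R^3;\C):\|u\|_2=\rho\}.
\end{equation}

S\'anchez and Soler \cite{SS} proved compactness of the minimizing sequences for $p=8/3$ and small $\rho$. Bellazzini and Siciliano \cite{BS1} reproved this result and added the case of $3<p<10/3$ and large $\rho$. In \cite{BS2} they treated small $\rho$ for every $2<p<3$. Catto, Dolbeault, S\'anchez and Soler \cite{CDSS} gave a unified account, which for $p<3$ follows a strategy of Catto and Lions \cite{CaLi}. Thresholds for $\rho$ are studied in \cite{JL,CDSS,SiSi}; see also \cite{CW}.

All these works rely on the concentration-compactness scheme of Lions \cite{L}, which deals separately with two ways of losing mass. Vanishing is excluded by the negativity of $I_\rho$ and the vanishing lemma of \cite{L}. Dichotomy is excluded by splitting the energy along the sequence, typically through the Brezis-Lieb lemma \cite{BL} and its nonlocal version \cite{ZZ}, and by proving that
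\begin{equation}\label{sub}
I_\rho<I_\mu+I_{\sqrt{\rho^2-\mu^2}}\qquad\text{for }0<\mu<\rho .
\end{equation}
In \cite{BS1} the proof of \eqref{sub} is different on the two sides of $p=3$, and the convergence of the gradients is obtained from Ekeland's principle.

We replace this scheme by two short computations. The first (Lemma \ref{main}) starts from a lower bound
\begin{equation}\label{H}
I(w)\ge sI_\rho+\delta s(1-s)\qquad\text{whenever }s:=\|w\|_2^2/\rho^2\le1,
\end{equation}
with some $\delta>0$. We apply it to $w=\chi(\cdot-y)u$, where $\chi$ is a wide cut-off function, and integrate in $y$. The result is an explicit inequality saying that any $u\in B_\rho$ of almost minimal energy has almost all its mass in one ball. Thus no alternative between vanishing and dichotomy arises. The second computation (Lemma \ref{amgm}) derives \eqref{H} from the arithmetic-geometric mean inequality as soon as $I_\rho$ lies below the infimum of an auxiliary local functional. One test function verifies this condition in both regimes, and we obtain the following theorem.

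\begin{thm}\label{MT}
Let $p\in(2,3)\cup(3,\frac{10}3)$. There are positive numbers $\rho_1,\rho_2$, depending on $p$, with the following property. If
\begin{align*}
&0<\rho<\rho_1&&\text{in the case }2<p<3,\\
&\rho_2<\rho<+\infty&&\text{in the case }3<p<\tfrac{10}3,
\end{align*}
then every minimizing sequence for \eqref{minim} is precompact in $H^1(\R^3;\C)$ up to translations. Moreover $I_\rho$ is attained at a real-valued function $u_\rho$, which solves \eqref{eq} for some $\omega_\rho\in\R$.
\end{thm}

\begin{remark}
For $p\in\{\frac83\}\cup(3,\frac{10}3)$ this is the main theorem of \cite{BS1}, and the remaining exponents are those of \cite{BS2}. Only the proof is new. Its one source of compactness is Rellich's theorem, and it uses no estimate of $N$ beyond its finiteness.
\end{remark}

\begin{remark}
Several ideas in the proof are borrowed. Averaging over the translates of a cut-off function is the device used by Lieb \cite{Lieb} for the Dirichlet integral, and it underlies the sliding method of Conlon, Lieb and Yau \cite{CLY}. The concentration function, and the remark that two balls each carrying more than half of the mass must meet, are familiar from \cite{L}. Tightness has been drawn directly from the minimizing property in other problems, by Choi, Hundertmark and Lee \cite{CHL} through quantitative subadditivity and by Dietze and Nam \cite{DN} for Sobolev inequalities. The rescaling that makes the Coulomb term small is standard, see \cite{CDSS,GPV}. What we have not found in the literature is the estimate \eqref{tight} and the criterion of Lemma \ref{amgm}.
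\end{remark}

As in \cite{SS,BS1}, the argument of Cazenave and Lions \cite{CL} turns compactness into stability, in the sense recalled in Section 4.

\begin{thm}\label{stabil}
For $p$ and $\rho$ as in Theorem \ref{MT}, the set of minimizers
\[
S_\rho=\{u\in B_\rho: I(u)=I_\rho\}
\]
is orbitally stable.
\end{thm}

\subsection{Notation}
Functions are complex-valued, $H^1$ stands for $H^1(\R^3;\C)$, and $\|\cdot\|_q$ is the norm of $L^q(\R^3)$. We write $B(y,r)$ for the open ball of center $y$ and radius $r$, and we call $\|u\|_2^2$ the mass of $u$. The concentration function of $u\in B_\rho$ is
\[
Q_u(r)=\frac1{\rho^2}\sup_{y\in\R^3}\int_{B(y,r)}|u|^2dx\in[0,1].
\]
Throughout, $2<p<10/3$ and $\gamma=\frac32(p-2)\in(0,2)$. The Gagliardo-Nirenberg inequality reads
\begin{equation}\label{GN}
\|u\|_p^p\le C\|u\|_2^{p-\gamma}\|\nabla u\|_2^{\gamma},\qquad u\in H^1 .
\end{equation}

\medskip

Section 2 contains the compactness lemma, and Section 3 verifies its hypothesis and proves Theorem \ref{MT}. Stability is the subject of Section 4. In Section 5 a second application of the lemma gives the best value of $\rho_2$.

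\section{The minimization problem}

Since $N\ge0$ and $\gamma<2$, inequality \eqref{GN} shows that $I_\rho>-\infty$. It also shows that a sequence with mass and energy bounded above is bounded in $H^1$.

\begin{lem}\label{main}
Let $\rho>0$, and suppose that for some $\delta>0$ the bound \eqref{H} holds for all $w\in H^1$ with $\|w\|_2\le\rho$. Then
\begin{equation}\label{tight}
\delta\bigl(1-Q_u(R+1)\bigr)\le I(u)-I_\rho+\frac7R\Bigl(\frac{\rho^2}2+P(u)\Bigr)
\end{equation}
for all $u\in B_\rho$ and $R\ge1$. Consequently every minimizing sequence for $I_\rho$ is precompact in $H^1$ up to translations, and $I_\rho$ is attained.
\end{lem}

\begin{proof}
\emph{The estimate.} Let $\chi(x)=\min\{1,(R+1-|x|)_+\}$ and $Z=\int\chi^2$. The shell $R<|x|<R+1$ has volume $((1+1/R)^3-1)|B(0,R)|\le7Z/R$. On it $|\nabla\chi|=1$, and off it $\chi$ equals $0$ or $1$. Hence
\[
\int|\nabla\chi|^2\le\frac7RZ,\qquad \int\chi^p\ge\Bigl(1-\frac7R\Bigr)Z .
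\]
Also $\int\chi\nabla\chi=0$, because $\chi$ is even. For $y\in\R^3$ put
\[
w_y=\chi(\cdot-y)\,u,\qquad s_y=\|w_y\|_2^2/\rho^2\le Q_u(R+1),
\]
and write $\av{f_y}=Z^{-1}\int_{\R^3}f_y\,dy$. By Fubini's theorem $\av{s_y}=1$ and
\begin{align*}
\av{A(w_y)}&=A(u)+\frac{\rho^2}{2Z}\int|\nabla\chi|^2\le A(u)+\frac7R\cdot\frac{\rho^2}2,\\
\av{N(w_y)}&\le\Bigl\langle\frac14\int\phi_u|w_y|^2dx\Bigr\rangle=N(u),\\
\av{P(w_y)}&=\frac{P(u)}Z\int\chi^p\ge P(u)-\frac7RP(u).
\end{align*}
In the first line the cross term $2(\chi\nabla\chi)(x-y)\cdot\operatorname{Re}(\bar u\nabla u)(x)$ of $|\nabla w_y|^2$ integrates to zero in $y$. In the second we used $\phi_{w_y}\le\phi_u$. Therefore
\[
\av{I(w_y)}\le I(u)+\frac7R\Bigl(\frac{\rho^2}2+P(u)\Bigr).
\]
On the other hand, \eqref{H} gives $I(w_y)\ge s_y\bigl[I_\rho+\delta(1-Q_u(R+1))\bigr]$, and so
\[
\av{I(w_y)}\ge I_\rho+\delta\bigl(1-Q_u(R+1)\bigr).
\]
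The last two inequalities prove \eqref{tight}.

\smallskip
\emph{Compactness.} A minimizing sequence $\{u_n\}\subset B_\rho$ is bounded in $H^1$. By \eqref{tight} there is then a constant $C$ such that
\[
\liminf_{n\to\infty}Q_{u_n}(r)\ge1-\frac Cr\qquad\text{for all }r\ge2 .
\]
Fix $r_0>\max\{2,2C\}$. After translating each $u_n$, we may assume that $B(0,r_0)$ carries more than half of the mass of $u_n$ for all large $n$. Let $r\ge r_0$. Any ball of radius $r$ that carries more than half of the mass meets $B(0,r_0)$, and hence lies in $B(0,3r)$. Thus, for large $n$,
\[
\int_{B(0,3r)}|u_n|^2dx\ge\rho^2Q_{u_n}(r).
\]
By Rellich's theorem, any subsequence has a further subsequence that converges to some $u$ weakly in $H^1$, strongly in $L^2_{\rm loc}$ and almost everywhere. We get $\rho^2\ge\|u\|_2^2\ge\rho^2(1-C/r)$ for every $r\ge r_0$. So $u\in B_\rho$ and $u_n\to u$ in $L^2$, and by \eqref{GN} also in $L^p$. Fatou's lemma on $\R^3\times\R^3$ gives $N(u)\le\liminf N(u_n)$, whence
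\[
\limsup_{n\to\infty}A(u_n)\le I_\rho-N(u)+P(u)\le A(u).
\]
Together with weak convergence, this yields $u_n\to u$ in $H^1$. In particular $I(u)=I_\rho$.
\end{proof}

\section{Proof of the main theorem}

To verify \eqref{H} we compare $I$ with a local functional whose attractive term has been weakened. Set
\[
\kappa=\frac{4-p}2\in(0,1),\qquad K(u)=A(u)-\kappa P(u),\qquad K_\rho=\inf_{B_\rho}K .
\]
The infimum is finite by \eqref{GN}. We shall not need to know that it is attained.

\begin{lem}\label{amgm}
If $I_\rho<K_\rho$, then \eqref{H} holds with $\delta=K_\rho-I_\rho$.
\end{lem}

\begin{proof}
Write $w=\sqrt s\,v$ with $v\in B_\rho$ and $0\le s\le1$. By the weighted arithmetic-geometric mean inequality,
\[
s^{p/2}=(s^2)^{1-\kappa}s^\kappa\le(1-\kappa)s^2+\kappa s=s^2+\kappa s(1-s).
\]
It follows that
\begin{align*}
I(w)&=sA(v)+s^2N(v)-s^{p/2}P(v)\\
&\ge s^2I(v)+s(1-s)K(v)\\
&\ge s^2I_\rho+s(1-s)K_\rho=sI_\rho+(K_\rho-I_\rho)\,s(1-s).\qedhere
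\end{align*}
\end{proof}

\begin{lem}\label{test}
There is $\varepsilon_p>0$ such that $I_\rho<K_\rho$ whenever
\begin{equation}\label{small}
\rho^{\frac{8(3-p)}{10-3p}}<\varepsilon_p .
\end{equation}
\end{lem}

\begin{proof}
For $\rho,\lambda>0$, the formula $v_{\rho,\lambda}(x)=\rho\lambda^{3/2}v(\lambda x)$ defines a bijection from $B_1$ onto $B_\rho$, and
\begin{equation}\label{scaling}
\begin{gathered}
A(v_{\rho,\lambda})=\rho^2\lambda^2A(v),\qquad N(v_{\rho,\lambda})=\rho^4\lambda N(v),\\
P(v_{\rho,\lambda})=\rho^p\lambda^\gamma P(v).
\end{gathered}
\end{equation}
Taking $\rho=1$ and $\lambda$ small, we see that $K_1<0$, because $\gamma<2$. Hence $K_1<\kappa K_1$, and we can fix $v\in B_1$ with $K(v)<\kappa K_1$. This function satisfies
\[
A(v)-P(v)\le\frac{K(v)}\kappa<K_1 .
\]
Given $\rho$, choose $\lambda=\rho^{2(p-2)/(10-3p)}$, so that $\rho^p\lambda^\gamma=\rho^2\lambda^2$. Then \eqref{scaling} gives
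\[
\frac{K_\rho}{\rho^2\lambda^2}=K_1,\qquad
\frac{I_\rho}{\rho^2\lambda^2}\le A(v)-P(v)+\frac{\rho^2}\lambda N(v).
\]
Since $\rho^2/\lambda$ is the left side of \eqref{small}, the lemma holds with
\[
\varepsilon_p=\frac{K_1-A(v)+P(v)}{N(v)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT}]
The exponent in \eqref{small} is positive for $2<p<3$ and negative for $3<p<10/3$. So \eqref{small} holds for all small $\rho$ in the first case and for all large $\rho$ in the second. For these $\rho$, Lemmas \ref{test} and \ref{amgm} give \eqref{H}. Lemma \ref{main} then gives the precompactness of minimizing sequences and a minimizer $u$. As $|\nabla|u||\le|\nabla u|$ almost everywhere, the real-valued function $u_\rho=|u|$ is a minimizer too. By the Lagrange multiplier rule it solves \eqref{eq} for some $\omega_\rho\in\R$.
\end{proof}

\section{The orbital stability}

We use the following standard result (see \cite{C}). For $2<p<10/3$ and every $\psi_0\in H^1$, equation \eqref{SP} has a unique solution $\psi\in C(\R;H^1)$ with $\psi(0)=\psi_0$, and $\|\psi(t)\|_2$ and $I(\psi(t))$ do not depend on $t$.

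The set $S_\rho$ is invariant under translations and under multiplication by $e^{i\theta}$. It is called \emph{orbitally stable} if for each $\varepsilon>0$ there is $\eta>0$ such that
\[
\dist(\psi_0,S_\rho)<\eta\quad\Longrightarrow\quad\dist(\psi(t),S_\rho)<\varepsilon\ \text{ for all }t,
\]
distances being measured in $H^1$. The proof below is that of \cite{CL}.

\begin{proof}[Proof of Theorem \ref{stabil}]
If stability fails, there are $\varepsilon>0$, solutions $\psi_n$ and times $t_n$ such that $\dist(\psi_n(0),S_\rho)\to0$, while $z_n=\psi_n(t_n)$ satisfies $\dist(z_n,S_\rho)\ge\varepsilon$. By Theorem \ref{MT}, $S_\rho$ is compact up to translations. After translating and extracting a subsequence, we may therefore assume that $\psi_n(0)$ converges in $H^1$ to a point of $S_\rho$. The conservation laws give $\|z_n\|_2\to\rho$ and $I(z_n)\to I_\rho$. Hence $\{z_n\}$ is bounded in $H^1$, and $A(z_n)$, $N(z_n)$, $P(z_n)$ are bounded.

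Let $\alpha_n=\rho/\|z_n\|_2\to1$. Then $\|\alpha_nz_n-z_n\|_{H^1}\to0$, and $I(\alpha_nz_n)\to I_\rho$ by the homogeneity of $A$, $N$ and $P$. Thus $\{\alpha_nz_n\}\subset B_\rho$ is a minimizing sequence. By Theorem \ref{MT}, $\dist(\alpha_nz_n,S_\rho)\to0$ along a subsequence, which is incompatible with $\dist(z_n,S_\rho)\ge\varepsilon$.
\end{proof}

\section{Application to the optimal range for $3<p<10/3$}

For $p>3$ the bound \eqref{H} also follows from the dilation used in \cite{BS1,JL}. Lemma \ref{main} then recovers the known sharp form of Theorem \ref{MT} in this range (compare \cite{JL,CDSS}).

\begin{prop}
Let $3<p<10/3$. The minimizing sequences for $I_\rho$ are all precompact in $H^1$ up to translations if and only if $I_\rho<0$. The set of such $\rho$ is a half-line, so the smallest admissible threshold in Theorem \ref{MT} is $\rho_2=\inf\{\rho>0:I_\rho<0\}$.
\end{prop}

\begin{proof}
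For $t\ge1$ let $w^t(x)=t^2w(tx)$. Then $\|w^t\|_2^2=t\|w\|_2^2$ and, since $2p-3>3$,
\[
I(w^t)=t^3\bigl(A(w)+N(w)\bigr)-t^{2p-3}P(w)\le t^3I(w).
\]
The middle expression is negative when $w\ne0$ and $t$ is large, and the inequality shows that negativity of $I_\rho$ persists as $\rho$ increases. So $\{\rho>0:I_\rho<0\}$ is a half-line.

Suppose that $I_\rho<0$ and $\|w\|_2^2=s\rho^2$ with $0<s\le1$. Choosing $t=1/s$ we find
\[
I(w)\ge s^3I_\rho\ge s^2I_\rho=sI_\rho+|I_\rho|\,s(1-s).
\]
This is \eqref{H} with $\delta=|I_\rho|$, and Lemma \ref{main} applies.

Suppose instead that $I_\rho\ge0$, and take any $v\in B_1$. By \eqref{scaling}, $I(v_{\rho,1/n})\to0$, so $\{v_{\rho,1/n}\}$ is a minimizing sequence. Its gradients tend to zero in $L^2$ while its mass equals $\rho^2$. Hence no subsequence converges in $H^1$, however it is translated.
\end{proof}

\end{document}
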